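# Lipschitz allocations for matching games: the exact 2/3-core and the optimal cost of accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Kumabe and Yoshida showed that matching games admit a $(\frac12-\varepsilon)$-approximate core allocation with Lipschitz constant $O(1/\varepsilon)$ in the edge weights. We give a deterministic polynomial-time rule that lies in the $\frac23$-approximate core and has an absolute Lipschitz constant. The factor $\frac23$ is best possible even without any continuity requirement.

More generally, with Lipschitz constant $O(\varepsilon^{-2})$ our rule comes within a factor $1-\varepsilon$ of the best core approximation of each individual instance. In particular, it selects from the $(1-\varepsilon)$-core of every assignment game. We prove a matching $\Omega(\varepsilon^{-2})$ lower bound.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, and let $w\in\mathbb R_{\ge0}^E$. In the *matching game*, the value $\nu(S,w)$ of a coalition $S\subseteq V$ is the maximum weight of a matching in $G[S]$. If $G$ is bipartite, the game is called an *assignment game*. Write $\nu(w)=\nu(V,w)$ and $x(S)=\sum_{v\in S}x_v$.

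For $0<\alpha\le1$, the *$\alpha$-core* consists of the vectors $x\in\mathbb R^V_{\ge0}$ with
$$x(V)=\nu(w),\qquad x(S)\ge\alpha\,\nu(S,w)\quad\text{for all }S\subseteq V.$$
A rule $X$, mapping weight vectors to allocations, is *$L$-Lipschitz* if $\|X(w)-X(w')\|_1\le L\|w-w'\|_1$ for all $w,w'\in\mathbb R^E_{\ge 0}$.

A *cover* of $w$ is a vector $y\in\mathbb R_{\ge0}^V$ with $y_u+y_v\ge w_{uv}$ for all $uv\in E$. Equivalently, $y(S)\ge\nu(S,w)$ for all $S$. Let $\nu^*(w)$ be the minimum of $y(V)$ over all covers. The $\alpha$-core is nonempty exactly when
$$\alpha\le\alpha^*(w):=\nu(w)/\nu^*(w),$$
where we set $\alpha^*(0)=1$.

### Previous results

Shapley and Shubik [11] proved that $\alpha^*=1$ on bipartite graphs. Faigle and Kern [4] and Vazirani [13] proved that $\alpha^*\ge\frac23$ on all graphs, with equality for a triangle of equal weights. These results give no Lipschitz guarantee.

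Kumabe and Yoshida [8] introduced Lipschitz allocations. They gave an $O(1/\varepsilon)$-Lipschitz rule in the $(\frac12-\varepsilon)$-core, and showed that selecting from the exact core of assignment games requires Lipschitz constant $\Omega(n)$. To my knowledge, $\frac12-\varepsilon$ is the best factor previously obtained with a Lipschitz constant independent of $n$, even for bipartite graphs. Related work on Lipschitz graph algorithms [6, 9] concerns the stability of combinatorial solutions, such as matchings, rather than allocations.

### New results

**Theorem 1.** For every integer $N\ge1$ there is a deterministic rule $X_N$ with the following properties on every graph.

- **(a)** $X_N$ is $\bigl(4(N+1)^2+1\bigr)$-Lipschitz.
- **(b)** $X_N(w)$ lies in the $\alpha$-core for $\alpha=\bigl(\frac N{N+1}\bigr)^2\alpha^*(w)$.
- **(c)** If $N\ge12$, then $X_N(w)$ lies in the $\frac23$-core.
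- **(d)** For rational $w$, $X_N(w)$ can be computed exactly in time polynomial in $N$ and the input length.

Taking $N=12$ gives **a polynomial-time $677$-Lipschitz rule in the $\frac23$-core**. This raises the factor in [8] to the optimal one and removes the dependence on $\varepsilon$. The constant $677$ is not optimized.

Taking $N=\max\{12,\lceil2/\varepsilon\rceil\}$ gives an $O(\varepsilon^{-2})$-Lipschitz rule in the $\max\{\frac23,(1-\varepsilon)\alpha^*(w)\}$-core. The quadratic dependence is necessary, regardless of running time.

**Theorem 2.** For every $0<\varepsilon\le1/100$ there is a bipartite graph on which every rule selecting from the $(1-\varepsilon)$-core has Lipschitz constant at least
$$\frac{1-\varepsilon}{4}\left\lfloor\frac1{100\varepsilon}\right\rfloor^2 .$$

Thus **the optimal Lipschitz constant for the $(1-\varepsilon)$-core of assignment games is $\Theta(\varepsilon^{-2})$**.

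### Method and credit

We solve the covering linear program on the bipartite double cover of $G$, with one side made slightly more expensive than the other. A sandwich argument shows that, on average over this tilt, changing an edge weight within $[0,W]$ moves the solution by $O(NW)$. Unbiased rounding of the weights turns this into a Lipschitz bound. Although both steps introduce errors, an analysis based on Edmonds' dual shows that they do not harm the worst-case factor $\frac23$.

Several ingredients are known. The double cover is a standard device [10]. The lattice structure of bipartite covers goes back to [11], and the comparison of minimizers on lattices is Topkis's method [12]. Random rounding to a geometric grid and the normalization in Lemma 3 come from [8]. Our rounding differs in being unbiased, which the proof of (c) needs.

## 2. From covers to allocations

**Lemma 3** (essentially [8]). Suppose that $Y$ is $L$-Lipschitz and that $Y(w)$ is a cover of $w$ for every $w$. Define $X(0)=0$ and
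$$X(w)=\frac{\nu(w)}{\|Y(w)\|_1}\,Y(w)\qquad(w\ne0).$$
Then $X$ is $(2L+1)$-Lipschitz, and $X(w)$ lies in the $\alpha$-core whenever $\alpha\|Y(w)\|_1\le\nu(w)$.

*Proof.* The core statement holds because a cover gives each coalition $S$ at least $\nu(S,w)$.

For nonzero $w,w'$, abbreviate $Y=Y(w)$ and $Y'=Y(w')$, and let $\lambda,\lambda'\le1$ be the two scaling factors. Then
$$\|\lambda Y-\lambda'Y'\|_1\le\|Y-Y'\|_1+\bigl|\lambda\|Y'\|_1-\nu(w')\bigr|
\le2\|Y-Y'\|_1+|\nu(w)-\nu(w')|.$$
The function $\nu$ is a maximum of $1$-Lipschitz linear functions, so the last term is at most $\|w-w'\|_1$. Finally, $\|X(w)-X(0)\|_1=\nu(w)\le\|w\|_1$. ∎

## 3. Tilted covers

Fix $N\ge 1$ and put
$$\rho=1+\frac1N,\qquad \eta=\frac1{2N+1},\qquad\text{so that}\qquad \frac{1+\eta}{1-\eta}=\rho,\quad\frac{1+\eta}{\eta}=2(N+1).$$

Let $\vec E$ consist of both orientations of every edge. For $c\in\mathbb R^{\vec E}_{\ge0}$, define
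$$P(c)=\{(a,b)\in\mathbb R_{\ge0}^V\times\mathbb R^V_{\ge0}:\ a_u+b_v\ge c_{(u,v)}\ \text{ for all }(u,v)\in\vec E\}.$$
We view a vector on $E$ as a vector on $\vec E$ with equal values on opposite arcs. For $|\tau|<1$, the *tilted cost* is
$$\ell_\tau(a,b)=(1-\tau)\,a(V)+(1+\tau)\,b(V).$$

Order pairs by declaring $(a,b)\preceq(a',b')$ if $a\le a'$ and $b\ge b'$. Join and meet in this order are given coordinatewise by
$$(a,b)\vee(a',b')=(\max(a,a'),\min(b,b')),\qquad (a,b)\wedge(a',b')=(\min(a,a'),\max(b,b')).$$
For any two pairs $z,z'$,
$$\ell_\tau(z\vee z')+\ell_\tau(z\wedge z')=\ell_\tau(z)+\ell_\tau(z').\tag{1}$$
The derivative of $\ell_\tau(a,b)$ in $\tau$ is $\Delta(a,b):=b(V)-a(V)$. It satisfies
$$z\preceq z'\quad\Longrightarrow\quad\|z-z'\|_1=\Delta(z)-\Delta(z').\tag{2}$$

Call a nonempty polyhedron in $\mathbb R_{\ge0}^V\times\mathbb R^V_{\ge0}$ *admissible* if it is closed under $\vee$ and $\wedge$. Each $P(c)$ is admissible. Indeed, both $\max(a_u,a'_u)+\min(b_v,b'_v)$ and $\min(a_u,a'_u)+\max(b_v,b'_v)$ are at least $\min(a_u+b_v,\ a'_u+b'_v)$.

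**Lemma 4.** Let $Q$ be admissible and let $F_Q(\tau)=\min_{z\in Q}\ell_\tau(z)$. Then $F_Q$ is continuous and piecewise affine on $(-1,1)$, with finitely many breakpoints. Away from the breakpoints, the minimizer $z_Q(\tau)$ is unique and
$$F_Q'(\tau)=\Delta(z_Q(\tau)).$$
The minimizer is constant on each open interval containing no breakpoint.

*Proof.* The cost coefficients are positive, so the minimum is attained at a vertex of $Q$. Hence $F_Q$ is a minimum of finitely many affine functions.

Let $z$ be a minimizer at a non-breakpoint $\tau$. The affine function $t\mapsto\ell_t(z)$ lies above $F_Q$ and touches it at $\tau$. Therefore $\Delta(z)=F_Q'(\tau)$, and $z$ is a minimizer on the whole affine piece containing $\tau$.

If $z'$ is another minimizer at $\tau$, then by (1) so are $z\vee z'$ and $z\wedge z'$. These two have the same value of $\Delta$, so they coincide by (2). Thus $z=z'$. ∎

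Write $z_c(\tau)$ for $z_{P(c)}(\tau)$. The next lemma is the main stability estimate.

**Lemma 5.** Suppose that $c,c'\in\mathbb R_{\ge0}^{\vec E}$ agree except on one arc $(u,v)$, where both are at most $W$. Then
$$\frac1{2\eta}\int_{-\eta}^{\eta}\|z_c(\tau)-z_{c'}(\tau)\|_1\,d\tau\le2(N+1)W.$$

*Proof.* Let $c^0$ be $c$ with its $(u,v)$ entry replaced by $0$. Define
$$Q^+=\{(a,b)\in P(c^0):a_u\ge W\},\qquad Q^-=\{(a,b)\in P(c^0):b_v\ge W\}.$$
Both are admissible and contained in $P(c)\cap P(c')$. Let $F^\pm$ be their value functions and $z^\pm=z^\pm(\tau)$ their minimizers. We discard the finitely many $\tau$ that are breakpoints for one of $Q^+$, $Q^-$, $P(c)$, $P(c')$.

Let $z=z_c(\tau)$. Since $z\vee z^+\in Q^+$ and $z\wedge z^+\in P(c)$, we have
$$\ell_\tau(z\vee z^+)\ge\ell_\tau(z^+),\qquad\ell_\tau(z\wedge z^+)\ge\ell_\tau(z).$$
By (1), both are equalities. Uniqueness gives $z\vee z^+=z^+$, that is, $z\preceq z^+$. In the same way, $z\wedge z^-\in Q^-$ and $z\vee z^-\in P(c)$ give $z^-\preceq z$.

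The same argument applies to $c'$. So each coordinate of $z_c(\tau)$ and of $z_{c'}(\tau)$ lies between the corresponding coordinates of $z^-$ and $z^+$. By (2) and Lemma 4,
$$\|z_c(\tau)-z_{c'}(\tau)\|_1\le\|z^--z^+\|_1=(F^--F^+)'(\tau).\tag{3}$$

Adding $W$ to $b_v$ maps $Q^+$ into $Q^-$, and adding $W$ to $a_u$ maps $Q^-$ into $Q^+$. Hence, for all $|\tau|<1$,
$$-(1-\tau)W\le F^-(\tau)-F^+(\tau)\le(1+\tau)W.$$
The integral of the right side of (3) over $[-\eta,\eta]$ is therefore at most $2(1+\eta)W$. Dividing by $2\eta$ proves the lemma. ∎

For $c\in\mathbb R^E_{\ge0}$, write $z_c(\tau)=(a^\tau,b^\tau)$ and define
$$\bar y(c)=\frac1{2\eta}\int_{-\eta}^{\eta}\frac{a^\tau+b^\tau}2\,d\tau,\qquad
\Phi(c)=\min_{(a,b)\in P(c)}\bigl(a(V)+\rho\,b(V)\bigr).$$

**Lemma 6.** For $c,c'\in\mathbb R^E_{\ge0}$ the following hold.

1. $\bar y(c)$ is a cover of $c$.
2. $\|\bar y(c)\|_1\le\Phi(c)/2$.
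3. If $c,c'$ agree except on one edge $e$, then $\|\bar y(c)-\bar y(c')\|_1\le2(N+1)\max(c_e,c'_e)$.

*Proof.* For part 1, average the constraints for $(u,v)$ and $(v,u)$, and integrate.

For part 2, first let $0\le\tau\le\eta$ and put $t=(1+\tau)/(1-\tau)\in[1,\rho]$. The pair $(a^\tau,b^\tau)$ minimizes $a(V)+t\,b(V)$ on $P(c)$, so
$$a^\tau(V)+b^\tau(V)\le a^\tau(V)+t\,b^\tau(V)\le\Phi(c).$$
Swapping $a$ and $b$ preserves $P(c)$ and exchanges $\ell_\tau$ with $\ell_{-\tau}$. So $a^\tau(V)+b^\tau(V)\le\Phi(c)$ also holds for $-\eta\le\tau<0$.

For part 3, apply Lemma 5 to the two orientations of $e$ in turn. The resulting factor $2$ cancels the factor $\frac12$ in the definition of $\bar y$. ∎

## 4. The rule

Let $\theta$ be uniform in $[0,1)$. Put $r_\theta(0)=0$. For $s\in[\rho^j,\rho^{j+1})$ with $j\in\mathbb Z$, put
$$r_\theta(s)=\begin{cases}\rho^{j+1}&\text{if }\theta<\dfrac{s-\rho^j}{\rho^{j+1}-\rho^j},\\[2mm] \rho^j&\text{otherwise.}\end{cases}$$
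Directly from the definition,
$$r_\theta\text{ is nondecreasing},\qquad\mathbb E\,r_\theta(s)=s,\qquad s/\rho\le r_\theta(s)\le\rho s.\tag{4}$$

Let $r_\theta(w)$ be obtained by rounding every coordinate of $w$ with the same $\theta$. Define
$$Y(w)=\mathbb E\,\bar y(r_\theta(w)).$$
By Lemma 6(1), $Y(w)_u+Y(w)_v\ge\mathbb E\,r_\theta(w_{uv})=w_{uv}$, so $Y(w)$ is a cover of $w$. **The rule $X_N$ is the normalization of $Y$ given by Lemma 3.**

**Proof of Theorem 1(a).** Suppose that $w,w'$ differ only on $e$, with $w_e<w'_e$. Put $r=r_\theta(w_e)$ and $r'=r_\theta(w_e')$, so that $r\le r'$. If $r\ne r'$, then $r\le r'/\rho$, and hence $r'\le(N+1)(r'-r)$. Whether or not $r=r'$, Lemma 6(3) therefore gives
$$\|\bar y(r_\theta(w))-\bar y(r_\theta(w'))\|_1\le2(N+1)^2(r'-r).$$
Taking expectations yields $\|Y(w)-Y(w')\|_1\le2(N+1)^2(w'_e-w_e)$. Changing one coordinate at a time shows that $Y$ is $2(N+1)^2$-Lipschitz. Now apply Lemma 3. ∎

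**Proof of Theorem 1(b).** Let $y^*$ be a minimum cover of $w$. By (4), $(\rho y^*,\rho y^*)\in P(r_\theta(w))$. Lemma 6(2) gives
$$\|Y(w)\|_1\le\tfrac12\rho(1+\rho)\,\nu^*(w)\le\rho^2\nu^*(w).$$
Now apply Lemma 3. ∎

**Proof of Theorem 1(d).** A positive weight of bit length $B$ lies between grid points with exponents of absolute value $O(NB)$. These grid points have polynomial bit length and can be found in polynomial time. The $m$ rounding thresholds split $[0,1)$ into at most $m+1$ intervals with rational endpoints, on each of which $r_\theta(w)$ is constant. So it suffices to compute $\bar y(c)$ for rational $c$.

We claim that every breakpoint of $F_{P(c)}$ has the form $(i-j)/(i+j)$ with integers $0\le i,j\le n$, not both zero. At a breakpoint $\tau$, at least two vertices of $P(c)$ are optimal. Hence $\ell_\tau$ is constant along some one-dimensional face of $P(c)$. The direction space of this face is the solution space of a system of equations of the forms
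$$\dot a_u+\dot b_v=0,\qquad\dot a_u=0,\qquad\dot b_v=0.$$
Take a nonzero solution, and a nonzero value $\lambda$ among the numbers $\dot a_u$ and $-\dot b_v$. Let $I=\{u:\dot a_u=\lambda\}$ and $J=\{v:-\dot b_v=\lambda\}$. Then $(\mathbf 1_I,-\mathbf 1_J)$ is also a nonzero solution. Therefore $(1-\tau)|I|=(1+\tau)|J|$, which proves the claim.

These $O(n^2)$ candidates split $[-\eta,\eta]$ into intervals on whose interiors $z_c$ is constant, by Lemma 4. Solving one linear program at the midpoint of each interval gives $\bar y(c)$ exactly. Thus $O(mn^2)$ linear programs determine $Y(w)$. One maximum-weight matching computation [3] then gives $X_N(w)$. ∎

## 5. The exact factor 2/3

Part (b) only gives factors approaching $\frac23$. To reach $\frac23$ for a fixed $N$, we show that all parts of Edmonds' dual other than triples leave a constant amount of slack. We then show that the cost of rounding and tilting on the triples can be charged to this slack.

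We use the dual form of Edmonds' matching polytope theorem [3]. For every $w\in\mathbb R^E_{\ge0}$, there are numbers $\pi_v\ge0$ for $v\in V$, and $\zeta_S\ge0$ for odd sets $S\subseteq V$ with $|S|\ge3$, such that
$$w_{uv}\le\pi_u+\pi_v+\sum_{S\supseteq\{u,v\}}\zeta_S\quad(uv\in E),\qquad
\pi(V)+\sum_S\frac{|S|-1}2\,\zeta_S=\nu(w).\tag{5}$$

**Lemma 7.** There are a vector $g\in\mathbb R_{\ge0}^V$ and numbers $s_T\ge0$, indexed by the three-element subsets $T\subseteq V$, such that the triples with $s_T>0$ are pairwise disjoint and
$$w_{uv}\le g_u+g_v+\sum_{T\supseteq\{u,v\}}s_T\quad(uv\in E),\qquad
\frac45\,g(V)+\sum_Ts_T\le\nu(w).\tag{6}$$

*Proof.* Start from (5), and set $s_T=\zeta_T$ and
$$g_v=\pi_v+\frac12\sum_{S\ni v,\ |S|\ge5}\zeta_S.$$
Then (6) holds, because $\frac45\cdot\frac{|S|}2\le\frac{|S|-1}2$ for $|S|\ge5$.

Suppose that distinct triples $T,T'$ intersect and $\delta=\min(s_T,s_{T'})>0$. Decrease both $s_T$ and $s_{T'}$ by $\delta$, and compensate as follows.

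- If $|T\cap T'|=1$, increase $g$ by $\delta/2$ on each of the five vertices of $T\cup T'$.
- If $|T\cap T'|=2$, increase $g$ by $\delta$ on each of the two vertices of $T\cap T'$.

In both cases every edge inequality in (6) is preserved. The term $\frac45g(V)$ increases by at most $2\delta$, while $\sum_T s_T$ decreases by $2\delta$. Each step reduces the number of positive triples, so the process ends with disjoint triples. ∎

For the rest of the proof assume $N\ge12$, so that $1<\rho\le13/12$.

**Lemma 8.** Let $|T|=3$, $s\ge0$ and $g\in\mathbb R_{\ge0}^T$. For distinct $u,v\in T$, put
$$R_{uv}=r_\theta(s+g_u+g_v)-\rho(g_u+g_v).$$
There are $a,b\in\mathbb R^T_{\ge0}$, depending on $\theta$, such that $a_u+b_v\ge R_{uv}$ for all distinct $u,v\in T$, and
$$\mathbb E\bigl[a(T)+\rho\,b(T)\bigr]\le3s+\tfrac32(\rho-1)\,g(T).$$

*Proof.* Write $\gamma=g(T)$. By (4), $R_{uv}\le\rho s$ always holds.

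*Case 1: $s\le\gamma/2$.* Take $a\equiv\rho s$ and $b\equiv0$. The cost is $3s+3(\rho-1)s\le3s+\frac32(\rho-1)\gamma$.

*Case 2: $\gamma<2s$.* By (4),
$$R_{uv}\ge\frac s\rho-\Bigl(\rho-\frac1\rho\Bigr)(g_u+g_v)\ge\Bigl(\frac3\rho-2\rho\Bigr)s\ge\frac{\rho s}2,$$
where the last step uses $\rho^2\le6/5$. So the three numbers $R_{uv}$ lie in $[\rho s/2,\rho s]$ and satisfy the triangle inequalities. Let $\Sigma$ be their sum and $R_{\max}$ their maximum.

For $u\in T$, put $p_u=\Sigma/2-R_{vv'}$, where $\{v,v'\}=T\setminus\{u\}$. Then $p_u\ge0$, $p_u+p_v=R_{uv}$ and $p(T)=\Sigma/2$. Let $\mu=\min_up_u=\Sigma/2-R_{\max}$, and take
$$a_u=p_u+\mu,\qquad b_u=p_u-\mu.$$
These vectors are nonnegative and satisfy $a_u+b_v=R_{uv}$. Their cost is
$$a(T)+\rho\,b(T)=(1+\rho)\frac\Sigma2-3(\rho-1)\mu=(2-\rho)\Sigma+3(\rho-1)R_{\max}.$$

Since the rounding is unbiased, $\mathbb E\,\Sigma=3s-2(\rho-1)\gamma$. Since it is monotone, $R_{\max}\le r_\theta(s+\gamma)$, and so $\mathbb E\,R_{\max}\le s+\gamma$. The expected cost is therefore at most
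$$(2-\rho)\bigl(3s-2(\rho-1)\gamma\bigr)+3(\rho-1)(s+\gamma)=3s+(2\rho-1)(\rho-1)\gamma.$$
Finally, $2\rho-1\le\frac32$. ∎

**Proof of Theorem 1(c).** Take $g$ and $(s_T)$ from Lemma 7. Apply Lemma 8 to each triple with $s_T>0$. These triples are disjoint, so the resulting vectors combine into $a,b\in\mathbb R^V_{\ge0}$, which we set to zero on all other vertices.

We claim that $(\rho g+a,\ \rho g+b)\in P(r_\theta(w))$. If an edge $uv$ lies in no positive triple, then
$$r_\theta(w_{uv})\le\rho w_{uv}\le\rho(g_u+g_v).$$
If it lies in a positive triple $T$, then, for either orientation $(u,v)$,
$$r_\theta(w_{uv})\le r_\theta(s_T+g_u+g_v)\le\rho(g_u+g_v)+a_u+b_v.$$
This proves the claim. Consequently,
$$\mathbb E\,\Phi(r_\theta(w))\le\Bigl(\rho(1+\rho)+\tfrac32(\rho-1)\Bigr)g(V)+3\sum_Ts_T.$$
For $\rho\le13/12$, the coefficient of $g(V)$ is at most $\frac{325}{144}+\frac18=\frac{343}{144}<\frac{12}5$. By (6), the right side is at most $3\nu(w)$.

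Lemma 6(2) now gives $\|Y(w)\|_1\le\frac32\nu(w)$. By Lemma 3, $X_N(w)$ lies in the $\frac23$-core. ∎

## 6. The quadratic lower bound

We prove Theorem 2. The instances are indexed by sign vectors $\sigma$. Every near-optimal cover must correlate with the linear function $\langle\sigma,\cdot\rangle$ on a hypercube, although each sign is recorded on only a few edges.

**The instances.** Set
$$k=\Bigl\lfloor\frac1{100\varepsilon}\Bigr\rfloor\ge1,\qquad D=k^2,\qquad K=4k+2,\qquad M=D\,2^D.$$
For $\xi\in\{\pm1\}^D$, let $\xi^i$ denote $\xi$ with coordinate $i$ flipped. The bipartite graph has vertices $A_{\xi,i}$ and $B_{\xi,i}$ for $\xi\in\{\pm1\}^D$ and $1\le i\le D$, so each side has $M$ vertices. For $\sigma\in\{\pm1\}^D$, the edges and their weights $w^\sigma$ are:

- *inner edges* $A_{\xi,i}B_{\xi,j}$, for all $\xi,i,j$, of weight $K$;
- *cross edges* $A_{\xi,i}B_{\xi^i,i}$, for all $\xi,i$, of weight $K+\sigma_i\xi_i$.

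Flipping $\sigma_i$ changes $2^D$ weights by $2$ each, so
$$\|w^\sigma-w^{\sigma^i}\|_1=2^{D+1}.\tag{7}$$

Let $X$ be an $L$-Lipschitz rule selecting from the $(1-\varepsilon)$-core. Then $y^\sigma=X(w^\sigma)/(1-\varepsilon)$ is a cover of $w^\sigma$ with total $\nu(w^\sigma)/(1-\varepsilon)$. In Steps 1 and 2 we fix $\sigma$ and put $h(\xi)=\sum_i\sigma_i\xi_i$. Note that $h(\xi)-h(\xi^i)=2\sigma_i\xi_i$.

**Step 1: the excess $Z:=y^\sigma(V)-KM$ is at most $M/8$.**

Let $\bar h$ be $h$ clipped to the interval $[-K,K]$. Assign the nonnegative values
$$\frac{K+\bar h(\xi)}2+\mathbf 1\bigl[\,|h(\xi)|>K-2\,\bigr]\ \text{ to }A_{\xi,i},\qquad\frac{K-\bar h(\xi)}2\ \text{ to }B_{\xi,i}.$$
These values cover all inner edges. Consider a cross edge $A_{\xi,i}B_{\xi^i,i}$. If $|h(\xi)|\le K-2$, no clipping occurs at $\xi$ or $\xi^i$, and the edge is covered with equality. Otherwise, $(\bar h(\xi)-\bar h(\xi^i))/2$ lies between $0$ and $\sigma_i\xi_i$. It is thus at least $\sigma_i\xi_i-1$, and the indicator makes up the difference. So we have a cover of $w^\sigma$.

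For uniform $\xi$ we have $\mathbb E\,h(\xi)^2=k^2$. Chebyshev's inequality gives $\Pr[\,|h(\xi)|>4k\,]\le1/16$. Hence $\nu(w^\sigma)\le M(K+\frac1{16})$. Since $\varepsilon K\le6k\varepsilon\le0.06$,
$$Z\le M\,\frac{\varepsilon K+1/16}{1-\varepsilon}\le M\,\frac{0.1225}{0.99}<\frac M8.$$

**Step 2: $y^\sigma$ correlates with $h$.**

Define
$$p(\xi)=\min_iy^\sigma(A_{\xi,i}),\qquad e_{\xi,i}=y^\sigma(A_{\xi,i})-p(\xi),\qquad f_{\xi,i}=y^\sigma(B_{\xi,i})-K+p(\xi).$$
We have $e_{\xi,i}\ge0$ by definition, and $f_{\xi,i}\ge0$ by the inner-edge constraints. Also $\sum_{\xi,i}(e_{\xi,i}+f_{\xi,i})=Z$. The cross-edge constraints read
$$p(\xi)-p(\xi^i)+e_{\xi,i}+f_{\xi^i,i}\ge\sigma_i\xi_i.$$

Sum these over the $M/2$ pairs $(\xi,i)$ with $\sigma_i\xi_i=1$. The coefficient of $p(\xi)$ in the sum is
$$|\{i:\sigma_i\xi_i=1\}|-|\{i:\sigma_i\xi_i=-1\}|=h(\xi),$$
and each $e$ and $f$ term occurs at most once. Therefore $\sum_\xi h(\xi)p(\xi)\ge M/2-Z$.

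Now put
$$q_\sigma(\xi)=\sum_iy^\sigma(A_{\xi,i})=D\,p(\xi)+\sum_ie_{\xi,i}.$$
Using $|h|\le D$ and Step 1, we obtain
$$\sum_{i=1}^D\sum_\xi\sigma_i\xi_i\,q_\sigma(\xi)=\sum_\xi h(\xi)q_\sigma(\xi)\ge D\Bigl(\frac M2-Z\Bigr)-DZ\ge\frac{DM}4.\tag{8}$$

**Step 3: averaging over $\sigma$.**

We use the standard bound of a first-level Fourier coefficient by an influence. Take $\sigma$ uniformly at random and pair it with $\sigma^i$. For each $i$, using (7),
$$\mathbb E_\sigma\sum_\xi\sigma_i\xi_i\,q_\sigma(\xi)
=\frac12\,\mathbb E_\sigma\sum_\xi\sigma_i\xi_i\bigl(q_\sigma(\xi)-q_{\sigma^i}(\xi)\bigr)
\le\frac12\,\mathbb E_\sigma\|y^\sigma-y^{\sigma^i}\|_1\le\frac{2^DL}{1-\varepsilon}.$$
Summing over $i$ and comparing with (8) gives $DM/4\le ML/(1-\varepsilon)$. Hence $L\ge(1-\varepsilon)k^2/4$, which proves Theorem 2. ∎

## 7. A remark on minimum spanning tree games

Kumabe and Yoshida [8] also give an $O(1)$-Lipschitz rule in the $4$-approximate core of the minimum spanning tree game. Here a root $o$ is adjacent to every agent in $V$, and a coalition $S$ has cost $\kappa(S,w)$, the minimum weight of a spanning tree of $G[S\cup\{o\}]$.

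For this game the classical *folk rule* [1, 5] already lies in the exact core and is $1$-Lipschitz. This follows from its known core membership and cost monotonicity [1, 2], so I do not claim it as new. The short argument is as follows.

Let $G_t$ be the spanning subgraph of edges of weight at most $t$, and let $C_t(v)$ be the component of $v$ in $G_t$. The folk rule is
$$x_v(w)=\int_0^\infty\frac{\mathbf 1[o\notin C_t(v)]}{|C_t(v)|}\,dt.$$
By Kruskal's algorithm, $\kappa(S,w)$ is the integral over $t$ of the number of components of $G_t[S\cup\{o\}]$ that avoid $o$. This number is at least the number of components of $G_t$ that meet $S$ and avoid $o$. The latter is at least the sum of the integrands over $v\in S$, and equality holds throughout when $S=V$. Hence $x(S)\le\kappa(S,w)$ and $x(V)=\kappa(V,w)$.

Increasing one weight by $\delta$ can only shrink the components $C_t(v)$, so no $x_v$ decreases. The $\ell_1$ change of $x$ therefore equals the change of $\kappa(V,\cdot)$, which is at most $\delta$.
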